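\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{.5em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
\textbf{\Large Two-Level Detachments and the Embedding Problem\\[2pt] for Hamiltonian Decompositions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
Let $K(a^{(p)};\la,\mu)$ have $p$ parts of size $a$, with $\la$ edges between two vertices in the same part and $\mu$ edges between two vertices in different parts. Bahmanian and Rodger asked when an edge-coloring of this graph extends to a Hamiltonian decomposition of $K(a^{(p+r)};\la,\mu)$, and regarded a complete answer as distant. We prove a detachment theorem in which the loops at an amalgamated vertex are shared out with two different multiplicities. It shows that the two evident necessary conditions are sufficient, for every $p$, once $r\ge 4+\la/(\mu a-1)$. If $\mu$ is even, or $r=2$, or $a$ is odd and $r$ is even, then $r\ge 1+\la/(\mu a)$ is enough. This threshold is exact: below it the conditions are insufficient for all large admissible $p$. No efficient criterion can cover all cases unless $\mathrm{P}=\mathrm{NP}$, because the problem is NP-complete already for $r=3$.
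}

\section{Introduction}

All graphs are finite, and may have loops and multiple edges. A \textit{$k$-edge-coloring} gives each edge one of $k$ colors, with no condition on adjacent edges. The edges of one color form a \textit{color class}.

To \textit{amalgamate} a set of vertices is to identify them while keeping all edges and their colors; an edge inside the set becomes a loop. If $H$ arises from $G$ by amalgamations, then $G$ is a \textit{detachment} of $H$. If each vertex $w$ of $H$ comes from $\eta(w)$ vertices of $G$, then $G$ is an \textit{$\eta$-detachment}, and we say that $w$ \textit{splits} into these vertices.

The graph $K(a^{(p)};\la,\mu)$ has $p$ parts of size $a$. Two vertices are joined by $\la$ edges if they lie in the same part, and by $\mu$ edges otherwise. It is the graph underlying the group divisible designs with two associate classes of Bose and Shimamoto \cite{BoSh}. A \textit{Hamiltonian decomposition} is an edge-coloring in which each color class is a Hamiltonian cycle. Laskar and Auerbach \cite{LA} determined when $K(a^{(p)};0,1)$ has one, and Bahmanian and Rodger \cite{BR1} did so for all $\la$ and $\mu$.

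The main strength of the amalgamation method is that it also extends a given coloring. Call a $k$-edge-coloring of $K(a^{(p)};\la,\mu)$ \textit{$r$-embeddable} if, after $r$ parts are added, it extends to a Hamiltonian decomposition of $K(a^{(p+r)};\la,\mu)$ with the same colors. Two conditions are clearly necessary:
\begin{itemize}
\item[(E1)] $2k=\la(a-1)+\mu a(p+r-1)$;
\item[(E2)] each color class, taken as a spanning subgraph, is a union of at most $ar$ vertex-disjoint paths (a single vertex counts as a path).
\end{itemize}
They are sufficient for complete graphs, by a theorem of Hilton \cite{H2}, and for complete multipartite graphs, by a theorem of Hilton and Rodger \cite{HR}. The general problem was raised in \cite{BR1}, where a complete solution was judged unlikely in the near future. The closest earlier work is the sequel \cite{BR2}. It solves the problem for
\[
r\ \ge\ \frac{\la}{\mu a}+\frac{p-1}{a-1},
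\]
and in the two extreme cases $r=1$ and $r=\la/(\mu a)-p+1$. In particular, that bound requires the number of new parts to grow linearly with the number of old ones.

The difficulty is that fair detachment theorems, from \cite{H2} and \cite{BR1} to the recent hypergraph version \cite{Ba}, spread the loops at a vertex evenly over the new pairs. Here most loops may have to stay inside the new parts, while every color class must still connect those parts. Our main theorem, Theorem \ref{main}, achieves both. Together with two constructions, it gives the following answer to the embedding problem, for $a,r\ge2$.
\begin{itemize}
\item[(i)] Conditions (E1) and (E2) are sufficient, for every $p$, if $r\ge4+\la/(\mu a-1)$ or if $\la\le\mu$. If $\mu$ is even, or $r=2$, or $a$ is odd and $r$ is even, they are sufficient whenever $r\ge 1+\la/(\mu a)$ (Theorem \ref{embed}).
\item[(ii)] If $r<1+\la/(\mu a)$, they are insufficient for every large $p$ that (E1) allows (Theorem \ref{sharp}).
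\item[(iii)] For any fixed $a$ and $\mu$, deciding $3$-embeddability is NP-complete (Theorem \ref{np}).
\end{itemize}
Thus (i) and (ii) give the exact threshold in the cases listed. In the other cases, all with $\mu$ odd, a gap remains between the two bounds; we have not closed it (see Remark \ref{gap}).

Section \ref{term} collects notation and the two results that we quote for the main theorem, which is proved in Section \ref{mainsec}. Section \ref{embsec} applies it to embeddings, and Section \ref{negsec} proves (ii) and (iii).

\section{Terminology and more definitions}\label{term}

We write $d_G(v)$ for the degree of $v$, with loops counted twice, $\ell_G(v)$ for the number of loops at $v$, and $m_G(v,w)$ for the number of edges joining $v$ and $w$. The subscript is dropped when the graph is clear. The subgraph induced by the edges of color $j$ is $G(j)$. A graph is \textit{even} if all its degrees are even. Each edge has two \textit{ends}, and both ends of a loop are at the same vertex. The notation $x\approx y$ means $\lfloor y\rfloor\le x\le\lceil y\rceil$.

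\begin{theorem}[de Werra \cite{deW}]\label{dew}
For each $q\ge1$, every bipartite graph has a $q$-edge-coloring in which, at each vertex, the numbers of edges of any two colors differ by at most one.
\end{theorem}

The next result is part of the main theorem of \cite{BR1}.

\begin{theorem}[Bahmanian and Rodger \cite{BR1}]\label{BR}
Let $H$ be an edge-colored graph and let $\eta$ assign a positive integer to each vertex, with $\ell_H(w)=0$ whenever $\eta(w)=1$. Then $H$ has a loopless $\eta$-detachment $G$ with the following properties, where $x,x'$ are distinct vertices split from $w$, and $y$ is split from $z\ne w$:
\begin{itemize}
\item[\textup{(A1)}] $d_{G(j)}(x)\approx d_{H(j)}(w)/\eta(w)$ for each color $j$;
\item[\textup{(A2)}] $m_G(x,x')\approx \ell_H(w)/\binom{\eta(w)}2$ and $m_G(x,y)\approx m_H(w,z)/(\eta(w)\eta(z))$;
\item[\textup{(A3)}] if $d_{H(j)}(w)/\eta(w)$ is an even integer for every vertex $w$, then $G(j)$ and $H(j)$ have the same number of components.
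\end{itemize}
\end{theorem}

In (A3), each component of $H(j)$ therefore becomes a single component of $G(j)$. We also apply the theorem when there are loops at vertices with $\eta=1$. Such loops are set aside and restored afterwards, which affects neither parity nor connectivity.

From now on $a\ge2$, $r\ge2$, $\mu\ge1$ and $\la\ge0$ are integers, and
\[
N=ar,\qquad \tau=\mu a^2,\qquad d=\la(a-1)+\mu a(r-1).
\]
So $K(a^{(r)};\la,\mu)$ has $N$ vertices, is $d$-regular, and has $\tau$ edges between any two parts. Note that
\begin{equation}\label{thr}
d-\tau(r-1)=(a-1)\bigl(\la-\mu a(r-1)\bigr).
\end{equation}

\section{Main Theorem}\label{mainsec}

Conditions (B1)--(B3) below describe an amalgamated vertex $u$ that ought to split into a copy of $K(a^{(r)};\la,\mu)$. The theorem says that it does, provided that one of (T1)--(T3) holds. No assumption is made on how the loops are distributed among the colors.

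\begin{theorem}\label{main}
Let $H$ be a $k$-edge-colored graph with a vertex $u$, and let $O=V(H)\setminus\{u\}$. Suppose that
\begin{itemize}
\item[\textup{(B1)}] each color class is connected and even, and has degree $2N$ at $u$;
\item[\textup{(B2)}] $m_H(u,v)=\mu N$ for each $v\in O$;
\item[\textup{(B3)}] $\ell_H(u)=Nd/2$.
\end{itemize}
Suppose also that at least one of the following holds:
\begin{itemize}
\item[\textup{(T1)}] $\la\le\mu a(r-1)$, and either $\mu$ is even, or $r=2$, or $a$ is odd and $r$ is even;
\item[\textup{(T2)}] $\la\le\mu$;
\item[\textup{(T3)}] $\la\le(\mu a-1)(r-4)$.
\end{itemize}
Then $u$ can be split into $N$ vertices that induce $K(a^{(r)};\la,\mu)$, in such a way that each of them has degree $2$ in every color class, each is joined by $\mu$ edges to every vertex of $O$, and every color class is connected.
\end{theorem}

\begin{remark}\textup{
Two of the tools in the proof have well-known ancestors. Step 1 uses the orientation argument behind Petersen's $2$-factor theorem and Hilton's evenly-equitable colorings \cite{H1}. The switches in Step 3 are alternating-path exchanges in the spirit of \cite{BHM}. The main point is in Step 2: all color classes can be reconnected at once by disturbing only one vertex in each part.
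}\end{remark}

\begin{proof}
We first split $u$ while keeping its loops as loops, and ignore connectivity (Step 1). We then restore connectivity, turning about a fraction $1/a$ of the loops into edges between parts (Step 2). Finally we use switches to make the numbers of edges between parts exact (Steps 3--5).

A \textit{splitting} is a graph obtained from $H$ by splitting $u$ into \textit{new} vertices $x$, with positive integer \textit{weights} $w(x)$ summing to $N$, such that
\begin{itemize}
\item[(S1)] each color has degree $2w(x)$ at $x$;
\item[(S2)] $m(x,v)=\mu w(x)$ for each $v\in O$.
\end{itemize}
Amalgamating new vertices, and adding their weights, gives another splitting. So does applying Theorem \ref{BR} with $\eta(x)=w(x)$ at some new vertices and $\eta=1$ elsewhere; in this situation (A3) applies to every color. By (B1), each component of each color class of a splitting contains a new vertex.

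Call an edge \textit{inner} if it was a loop at $u$. Counting the degree of $u$ in $H$ gives $2k-\mu|O|=d$. Hence a new vertex $x$ carries exactly $w(x)d$ ends of inner edges.

An \textit{outline} is a splitting with $r$ new vertices, each of weight $a$. It is \textit{connected} if all its color classes are connected. Its \textit{cost} is $\sum m(A,B)$, summed over the unordered pairs of new vertices. Since $ad=\la a(a-1)+\tau(r-1)$, each new vertex $A$ of an outline satisfies
\begin{equation}\label{def}
\sum_{B\ne A}\bigl(\tau-m(A,B)\bigr)=2\ell(A)-2\la\binom a2,
\end{equation}
where $B$ runs over the other new vertices.

Call an outline \textit{exact} if $m(A,B)=\tau$ for all pairs of new vertices. In an exact outline $\ell(A)=\la\binom a2$, by \eqref{def}. Applying Theorem \ref{BR} to a connected exact outline, with $\eta=a$ at each new vertex, gives the required graph. So it suffices to find a connected exact outline.

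\medskip\noindent\textbf{Step 1. Splitting without breaking loops.}
\textit{Let $x$ be a new vertex of a splitting, of weight $w=w_1+\dots+w_s$, where each $\mu w_i$ is even. Then $x$ can be split into vertices of weights $w_1,\dots,w_s$ so that the result is a splitting and every loop at $x$ remains a loop.}

Let $c=1$ if $\mu$ is even and $c=2$ otherwise, and let $q=w/c$. Since $c$ divides each $w_i$, it is enough to split $x$ into $q$ vertices of weight $c$ and then amalgamate.

Form a graph $\Gamma$ whose vertices are the colors, the vertices of $O$, and one further vertex $z$. Each edge of color $j$ at $x$ gives one edge of $\Gamma$. This is an edge $jv$ if it joins $x$ to $v\in O$, an edge $jz$ if it joins $x$ to another new vertex, and a loop at $j$ if it is a loop. In $\Gamma$ each color has degree $2w$ and each $v\in O$ has the even degree $\mu w$, so $z$ has even degree too. Orient $\Gamma$ so that indegree equals outdegree everywhere.

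Replace each vertex of $\Gamma$ by an out-copy and an in-copy, and each arc by an edge from the out-copy of its tail to the in-copy of its head. In this bipartite graph the copies of a color have degree $qc$, and the copies of $v\in O$ have degree $q(\mu c/2)$. Divide its edges into $q$ classes by Theorem \ref{dew}, and give the $i$th new vertex the edges at $x$ that correspond to the $i$th class. That vertex has degree $2c$ in each color and $\mu c$ edges to each $v\in O$. Each loop is given whole to one vertex, as required.

\medskip\noindent\textbf{Step 2. Connected outlines of small cost.}
We prove the following.
\begin{itemize}
\item[(C1)] If (T1) or (T2) holds, there is a connected outline with $m(A,B)\le\tau$ for all pairs.
\item[(C2)] In all cases there is a connected outline of cost at most $(r+1)d/2$.
\end{itemize}

If (T2) holds, split $u$ into $N$ vertices by Theorem \ref{BR}. Any two of them are joined by at most $\lceil d/(N-1)\rceil\le\mu$ edges, and the color classes are connected. Amalgamating them in groups of $a$ proves (C1) in this case.

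The next construction is used twice. Suppose that a splitting has new vertices $T$, of weight $r$, and $R_1,\dots,R_r$, each of weight $a-1$. Split $T$ into $t_1,\dots,t_r$ by Theorem \ref{BR}, and then amalgamate $t_i$ with $R_i$ for each $i$. Before this amalgamation, in each color, $t_1,\dots,t_r$ lie in one component by (A3), and every other component contains some $R_i$. So the resulting outline is connected. There are three cases.

\begin{itemize}
\item Case 1: $\mu$ is even, or $a$ is odd and $r$ is even. Then $\mu r$ and $\mu(a-1)$ are even. By Step 1 we can split $u$ into $T,R_1,\dots,R_r$ so that every inner edge is a loop. There are $rd/2$ loops at $T$, and only these become edges between new vertices in the construction above. So the cost is $rd/2$, which proves (C2). By (A2), $m(t_i,t_j)\le\lceil d/(r-1)\rceil$. If (T1) holds, this is at most $\tau$ by \eqref{thr}, which proves (C1).

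\item Case 2: $\mu$, $a$ and $r$ are odd. Use Theorem \ref{BR}, followed by an amalgamation, to split $u$ into a vertex $y$ of weight $1$ and a vertex of weight $N-1$. By Step 1, split the latter into $R_1,\dots,R_r$ and a vertex $T'$ of weight $r-1$, keeping its loops as loops. Amalgamate $y$ and $T'$ to form $T$, and apply the construction above. Only the inner edges at $y$ and the loops at $T'$ can contribute to the cost. There are at most $d+(r-1)d/2$ of these, which proves (C2). Condition (T1) cannot hold in this case.

\item Case 3: $a$ is even. By Step 1, split $u$ into $r$ vertices of weight $a$ so that every inner edge is a loop. By Theorem \ref{BR}, split these into groups $V_1,\dots,V_r$ of vertices of weight $1$. Every inner edge now joins two distinct vertices in the same group. Fix $y\in V_r$, and perform the following round for $i=1,\dots,r-1$ in turn.

Choose $x\in V_i$. Earlier rounds have not touched $V_i$, so all $d$ inner edges at $x$ go to $V_i\setminus\{x\}$. Amalgamate $x$ and $y$, and split the result into two vertices by Theorem \ref{BR}. One of the two receives at least half of those $d$ edges; let it replace $x$ in $V_i$. Let the other replace $y$ in $V_r$, and call it $y$ from now on.

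Let $F_i$ be the outline obtained by amalgamating each group after round $i$, and let $F_0$ be the one obtained before the first round. The outlines $F_{i-1}$ and $F_i$ become the same graph when $V_i$ and $V_r$ are identified. By (A3), $V_i$ and $V_r$ lie in the same component of each color class of $F_i$. So, by induction, $V_1,\dots,V_i,V_r$ lie in one component of each color class of $F_i$. Hence $F_{r-1}$ is connected.

For $i<r$, at most $d/2$ of the edges originally inside $V_i$ contribute to the cost of $F_{r-1}$. Of the edges originally inside $V_r$, only the $d$ edges at the first $y$ can contribute. This proves (C2).

If $r=2$, there is a single round, and the two vertices it produces are not adjacent. Each carries $d$ inner ends, of which at most $d/2$ lead to the other group. So the cost is at most $d$. If (T1) holds, then $d\le\tau$ by \eqref{thr}, which proves (C1).
\end{itemize}

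Every choice of parameters falls under one of these cases. Every instance of (T1) falls under Case 1, or under Case 3 with $r=2$. So (C1) and (C2) hold.

\medskip\noindent\textbf{Step 3. Switches.}
Let $A$ and $B$ be distinct new vertices of a connected outline. We define two pairings on the set of ends at $A$ or $B$.

The first pairing covers all these ends. For each color $j$, choose a path of color $j$ from $A$ to $B$, and pair its end at $A$ with its end at $B$. Pair the other $2a-1$ ends of color $j$ at $A$ with those at $B$ in any way.

The second pairing is partial.
\begin{itemize}
\item For each $v\in O$, pair the ends of the $\mu a$ edges from $v$ to $A$ with the ends of the $\mu a$ edges from $v$ to $B$.
\item Pair the two ends of each edge joining $A$ and $B$.
\item For each other new vertex $C$, pair as many ends of edges from $C$ to $A$ as possible with ends of edges from $C$ to $B$. The $|m(C,A)-m(C,B)|$ ends left over are the \textit{surplus ends of $C$}.
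\item For a \textit{closed} switch, pair the two ends of each loop at $A$ or $B$. For an \textit{open} switch, leave the ends of loops unpaired.
\end{itemize}

Together the two pairings arrange the ends into alternating cycles and paths. The two \textit{terminals} of such a path are ends not covered by the second pairing, and every uncovered end is a terminal of a path. A \textit{switch on $A,B$} chooses one of these paths and moves each of its ends from $A$ to $B$ or from $B$ to $A$.

Both members of a pair move together, so (S1) and (S2) are preserved. Each color class stays connected: it is unchanged once $A$ and $B$ are identified, and its chosen path still joins $A$ to $B$. So the result is a connected outline. The numbers of edges between new vertices change only because of the two terminals, as follows.
\begin{itemize}
\item[(D1)] A surplus end of $C$ at $A$ lowers $m(C,A)$ by one and raises $m(C,B)$ by one. The same holds with $A$ and $B$ interchanged.
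\item[(D2)] In an open switch, one terminal is at $A$ and the other is at $B$. A terminal that is an end of a loop raises $m(A,B)$ by one.
\end{itemize}
For (D2), note that in an open switch every pair has one end at $A$ and one at $B$, and that the path contains an even number of ends. In particular, the two terminals do not belong to the same loop.

\medskip\noindent\textbf{Step 4. Levelling.}
\textit{If some connected outline has cost at most $(\tau-1)\binom r2$, then some connected outline has $m(A,B)\le\tau$ for all pairs.}

Among the connected outlines of the given cost, call those that minimize $\sum m(A,B)^2$ \textit{level}. Closed switches preserve the cost. Suppose that a level outline has $\delta=m(C,A)-m(C,B)\ge2$. Perform the closed switch on $A,B$ that has a surplus end of $C$ as a terminal.

If the other terminal is a surplus end of some $D\ne C$, with surplus $\delta'\ge1$, the sum of squares falls by $2(\delta-1)+2(\delta'-1)>0$. This is impossible. So both terminals belong to $C$, and the sum falls by $4(\delta-2)$. Therefore $\delta=2$, and the switch interchanges the values $m(C,A)$ and $m(C,B)$, leaving all other values unchanged. Thus, in a level outline, the values on two intersecting pairs differ by at most $2$. If they differ by exactly $2$, they can be interchanged, and the outline stays level.

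Now suppose that a level outline has $m(A,C)\ge\tau+1$. The average value is at most $\tau-1$, so $m(B,D)\le\tau-2$ for some pair. These two values differ by at least $3$, so the two pairs are disjoint. The value $m(C,B)$ is within $2$ of both, and hence differs by exactly $2$ from one of them. Interchanging it with that value gives a level outline in which the values on two intersecting pairs differ by at least $3$, a contradiction.

\medskip\noindent\textbf{Step 5. Filling.}
\textit{If some connected outline has $m(A,B)\le\tau$ for all pairs, then there is a connected exact outline.}

Consider the connected outlines in which every value $m(A,B)$ is at most $\tau$, except that one value may be $\tau+1$. Choose one of maximum cost and, if possible subject to that, with no value $\tau+1$.

Suppose that $m(C,A)=\tau+1$. By \eqref{def}, the sum $\sum_{B\ne C}(\tau-m(C,B))$ is even. One of its terms is $-1$ and the others are nonnegative, so $m(C,B)\le\tau-1$ for some $B$. Perform the open switch on $A,B$ that has a surplus end of $C$ at $A$ as a terminal. This makes both $m(C,A)$ and $m(C,B)$ at most $\tau$. The other terminal is at $B$, and there are two possibilities.
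\begin{itemize}
\item It is an end of a loop. Then $m(A,B)$ rises to at most $\tau+1$ and the cost increases.
\item It is a surplus end of some $D\ne C$. Before the switch $m(D,A)<m(D,B)\le\tau$. So afterwards all values are at most $\tau$, and the cost is unchanged.
\end{itemize}
Both contradict our choice. Hence all values are at most $\tau$.

Suppose next that $m(A,B)<\tau$. By \eqref{def} there is a loop at $A$. Perform the open switch on $A,B$ that has an end of this loop as a terminal. Then $m(A,B)$ rises by one or two, to at most $\tau+1$. By (D1), all other values stay at most $\tau$. The cost increases, which is again a contradiction. So the outline is exact.

\medskip
Under (T1) or (T2), the theorem now follows from (C1) and Step 5. Suppose that (T3) holds, so that $r\ge4$. We have $\tau-1\ge(a-1)(\mu a-1)+\mu a$ and $2(a-1)(\mu a-1)\ge\mu a$. Hence
\[
d\le(a-1)(\mu a-1)(r-4)+\mu a(r-1)\le(\tau-1)(r-2).
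\]
Since $(r+1)(r-2)\le r(r-1)$, it follows that $(r+1)d/2\le(\tau-1)\binom r2$. The theorem then follows from (C2) and Steps 4 and 5.
\end{proof}

\begin{remark}\label{poly}\textup{
The construction takes polynomial time. The proof of Theorem \ref{BR} consists of polynomially many applications of bipartite edge-coloring. In Steps 4 and 5 the extremal choice can be replaced by repeated improvement, since one or two switches improve a polynomially bounded quantity until the desired outline is reached.
}\end{remark}

\section{Embedding edge-colorings of $K(a^{(p)};\la,\mu)$}\label{embsec}

The case $a=1$ concerns complete multigraphs, and the case $r=1$ is settled in \cite{BR2}. So we keep the assumption $a,r\ge2$.

\begin{theorem}\label{emb}\label{embed}
Let $p\ge1$, and suppose that one of \textup{(T1)}--\textup{(T3)} holds. A $k$-edge-coloring of $K(a^{(p)};\la,\mu)$ is $r$-embeddable if and only if it satisfies \textup{(E1)} and \textup{(E2)}.
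\end{theorem}

\begin{proof}
For necessity, (E1) gives the degree of $K(a^{(p+r)};\la,\mu)$. Condition (E2) holds because deleting $N$ vertices from a cycle leaves at most $N$ paths.

For sufficiency, let $G$ be the given colored graph, and let color $j$ have $s_j$ paths. Form $H$ by adding a vertex $u$. For each color $j$, join each $v\in V(G)$ to $u$ by $2-d_{G(j)}(v)$ edges of color $j$, and add $N-s_j$ loops of color $j$ at $u$. Then (B1) holds. By (E1),
\[
m_H(u,v)=2k-\la(a-1)-\mu a(p-1)=\mu N
\quad\text{and}\quad
2\ell_H(u)=2kN-\mu Nap=Nd,
\]
which are (B2) and (B3). Theorem \ref{main} now gives an edge-colored $K(a^{(p+r)};\la,\mu)$ that extends $G$. Each of its color classes is spanning, connected and $2$-regular.
\end{proof}

\begin{remark}\label{crit}\textup{
Steps 3 and 5 do not use (T1)--(T3). So, for all parameters, a coloring satisfying (E1) and (E2) is $r$-embeddable if and only if the graph $H$ above has a connected outline with $m(A,B)\le\tau$ for all pairs.
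}\end{remark}

\section{Obstructions and NP-completeness}\label{negsec}

In an embedding, an \textit{inner} edge joins two new vertices. Call it \textit{mixed} if they lie in different parts, and \textit{pure} otherwise. There are exactly $\tau\binom r2$ mixed edges. A color with $s$ paths has exactly $N-s$ inner edges. To connect the new parts it needs at least $r-s$ mixed edges, which gives a further necessary condition when some colors have fewer than $r$ paths. In all the examples below every color has at least $r$ paths, so that condition holds trivially.

Whether a coloring embeds depends only on the ends of its paths. We first show that these ends can be prescribed almost at will. A \textit{pattern} consists of a vertex set $W$, a set $J$ of colors, and for each $j\in J$ a set $\Pi_j$ of disjoint pairs from $W$, such that
\begin{itemize}
\item[(P1)] $1\le|\Pi_j|\le N$ for each $j\in J$;
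\item[(P2)] each vertex of $W$ lies in a pair of $\Pi_j$ for exactly $\mu N$ colors $j$;
\item[(P3)] $2|J|-\mu|W|=d$.
\end{itemize}

\begin{lemma}\label{realize}
Let $\la\ge1$ and let a pattern be given. For every sufficiently large $p$ such that $d+\mu ap$ is even, there is an edge-coloring of $K(a^{(p)};\la,\mu)$, on a vertex set $V\supseteq W$, that satisfies \textup{(E1)} and \textup{(E2)} and has the following properties.
\begin{itemize}
\item[\textup{(R1)}] For $j\in J$, color $j$ has $|\Pi_j|$ paths, and their pairs of ends are the members of $\Pi_j$.
\item[\textup{(R2)}] If $N$ vertices are added, each joined by $\mu$ edges to every vertex of $V\setminus W$, then the added edges can be colored so that every color outside $J$ becomes a Hamiltonian cycle. In particular, each such color has $N$ paths, none ending in $W$.
\end{itemize}
The lower bound on $p$ is polynomial in $|W|$, $|J|$, $\la$, $\mu$ and $N$, and the coloring can be found in polynomial time.
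\end{lemma}

\begin{proof}
Let $k=(d+\mu ap)/2$, as (E1) requires. By (P3) there are $k-|J|=\mu(ap-|W|)/2$ colors outside $J$. Let $p_0$ be least with $ap_0\ge|W|+\sum_j|\Pi_j|$, and put $r'=p-p_0$ and $N'=ar'$. Take a copy of $K(a^{(p_0)};\la,\mu)$ containing $W$. Add a set $Y$ of $N$ vertices, each joined by $\mu$ edges to every vertex of the copy outside $W$, and call the result $G_0$.

For each $j\in J$, join one pair of $\Pi_j$ by an additional \textit{auxiliary} edge of color $j$. Join each other pair of $\Pi_j$ by a path of length $2$ in $G_0$, and color it $j$. We call these the \textit{short paths}, and choose their middle vertices to be distinct and outside $W\cup Y$. Give the remaining edges of $G_0$ distinct colors outside $J$; there are enough colors when $p$ is large.

Set the edges of the short paths aside, and add a vertex $u$. Call a vertex of $G_0$ \textit{active} for color $j$ if $j\notin J$, or if it lies neither in $Y$ nor on a short path of color $j$. Add edges of color $j$ to $u$ so that every active vertex has degree $2$ in color $j$. Then add loops of color $j$ to make its degree at $u$ equal to $2N'$, which is possible once $N'\ge|V(G_0)|$. Every color class is now connected and even.

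We count the edges from $u$ to a vertex of $G_0$. Include the short paths, and ignore the auxiliary edges.
\begin{itemize}
\item A vertex of $W$ has total degree $2k-\mu N$, by (P2). Its degree in $G_0$ is $\la(a-1)+\mu a(p_0-1)$.
\item A vertex outside $W\cup Y$ has total degree $2k$. Its degree in $G_0$ is $\la(a-1)+\mu a(p_0-1)+\mu N$.
\item A vertex of $Y$ has total degree $2(k-|J|)=\mu(ap-|W|)$. Its degree in $G_0$ is $\mu(ap_0-|W|)$.
\end{itemize}
In each case the difference is $\mu N'$. Hence
\[
2\ell(u)=2kN'-\mu N'(ap_0+N)=N'\bigl(\la(a-1)+\mu a(r'-1)\bigr).
\]
So (B1)--(B3) hold with $r'$ in place of $r$, and so does (T3) when $p$ is large.

Apply Theorem \ref{main}. Each color becomes a cycle through its active vertices and the $N'$ vertices split from $u$. Restore the short paths, and delete the auxiliary edges and the set $Y$. What remains is an edge-colored $K(a^{(p)};\la,\mu)$ satisfying (R1), and the edges deleted with $Y$ show that (R2) holds. The last assertion follows from Remark \ref{poly}.
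\end{proof}

Our patterns are assembled from copies of one piece. A \textit{block} $b$ has the $2N$ vertices $(i,0)$ and $(i,1)$, where $i$ is an integer modulo $N$, and has $\mu N$ colors of its own. Each of these colors has the $N$ pairs $\{(i,0),(i,1)\}$, except that one \textit{special} color lacks the pair with $i=0$. The vertices $b^0=(0,0)$ and $b^1=(0,1)$ are the \textit{loose ends} of $b$. To satisfy (P2), each loose end must lie in one pair of a color outside the block. In an embedding, that color joins the loose end to a new vertex by one edge, which we call its \textit{loose edge}. A block contributes $0$ to the left side of (P3).

\begin{lemma}\label{block}
Let $b$ be a block in a pattern realized by Lemma \ref{realize}.
\begin{itemize}
\item[\textup{(i)}] In any embedding, the special color of $b$ has exactly one inner edge $f$, and the two loose edges of $b$ go to the two ends of $f$.
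\item[\textup{(ii)}] Let $x$ and $y$ be distinct new vertices. One can choose the loose edges $b^0x$ and $b^1y$, give an edge $xy$ the special color, and color the other edges from the block to the new vertices, so that every color of $b$ becomes a Hamiltonian cycle.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The special color has $N-1$ paths and the other colors of $b$ have $N$, so $f$ is the only inner edge with a color of $b$. Fix a new vertex $z$. It has $2\mu N$ edges to the vertices of $b$, and it has $2\mu N$ edges with colors of $b$. An edge in only the first set is a loose edge, and an edge in only the second set is $f$. So the number of loose edges of $b$ at $z$ is $1$ if $z$ is an end of $f$, and $0$ otherwise.

(ii) Label the new vertices with the integers modulo $N$, so that $x=0$ and $y=1$. Assign each residue $c$ to $\mu$ of the colors of $b$, with $c=0$ for the special color. In a color with residue $c$, join $(i,0)$ to $i+c$ and $(i,1)$ to $i+c+1$ for all $i$. This uses each pair consisting of a vertex of $b$ and a new vertex exactly $\mu$ times. Declare the two edges with $i=0$ in the special color to be the loose edges, and give that color the edge $xy$ instead. Each color of $b$ now passes through the new vertices in cyclic order.
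\end{proof}

A \textit{ring} consists of $N$ blocks $b$ and one further color, whose pairs are the $N$ pairs $\{b^0,b^1\}$. A ring contributes $2$ to the left side of (P3). In an embedding, the further color has no inner edges. Its $N$ paths therefore act as the edges of a Hamiltonian cycle on the new vertices, and at least $r$ of them join different parts. By Lemma \ref{block}(i),
\begin{equation}\label{ring}
\text{the special colors of a ring contain at least $r$ mixed edges.}
\end{equation}

\begin{theorem}\label{sharp}
Suppose that $\la>\mu a(r-1)$. For every sufficiently large $p$ such that $\la(a-1)+\mu a(p+r-1)$ is even, some edge-coloring of $K(a^{(p)};\la,\mu)$ satisfies \textup{(E1)} and \textup{(E2)}, has at least $r$ paths in every color, and is not $r$-embeddable.
\end{theorem}

\begin{proof}
The parity hypothesis says that $d+\mu ap$ is even. Take $\lfloor d/2\rfloor$ disjoint rings. If $d$ is even, they form a pattern.

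If $d$ is odd, then $\mu$ and $a$ are odd, and so $r$ is even. In this case add $2N+1$ further vertices, and list them cyclically $\mu N$ times. The length of the list is an odd multiple of $N$. Cut it into runs of length $2N$ and a final run of length $N$. Each run consists of distinct vertices; divide it into pairs and give it a color of its own. These vertices and colors contribute $1$ to the left side of (P3), so we again have a pattern. The last color has $N/2\ge r$ pairs.

Realize the pattern by Lemma \ref{realize}. By \eqref{thr} we have $d>\tau(r-1)$, and the difference is at least $2$ when $a$ is odd. Hence $2\lfloor d/2\rfloor>\tau(r-1)$. By \eqref{ring}, an embedding would contain at least $r\lfloor d/2\rfloor>\tau\binom r2$ mixed edges, which is impossible.
\end{proof}

\begin{theorem}\label{np}
Fix $a\ge2$ and $\mu\ge1$. It is NP-complete to decide whether a given edge-colored $K(a^{(p)};\la,\mu)$ is $3$-embeddable, where $p$ and $\la$ are part of the input.
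\end{theorem}

\begin{proof}
The problem is clearly in NP. We reduce from proper $3$-edge-colorability of cubic graphs, which is NP-complete \cite{Hol}. Let $\Gamma$ be a cubic graph. By taking $a-1$ disjoint copies, we may assume that $a-1$ divides $|E(\Gamma)|$. Put $r=3$ and
\[
\la=2\mu a+\frac{4|E(\Gamma)|}{a-1},\qquad\text{so that}\qquad d=2\tau+4|E(\Gamma)|.
\]
The pattern has three kinds of pieces.
\begin{itemize}
\item There are $\tau$ rings.
\item For each vertex $x$ of $\Gamma$ there are three blocks $x_1,x_2,x_3$. The pairs $\{x_1^1,x_2^0\}$, $\{x_2^1,x_3^0\}$ and $\{x_3^1,x_1^0\}$ are assigned bijectively to the edges at $x$. Write $\pi(x,e)$ for the pair assigned to $e$.
\item For each edge $e=xy$ of $\Gamma$ there are four blocks $g,h,z,z'$ and two \textit{edge colors}. One has the pairs $\pi(x,e)$, $\{g^0,z^0\}$, $\{z^1,h^0\}$. The other has the pairs $\pi(y,e)$, $\{g^1,z'^0\}$, $\{z'^1,h^1\}$.
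\end{itemize}
Each loose end is used exactly once, and there are $\tau+2|E(\Gamma)|$ colors outside the blocks. So (P1)--(P3) hold. Realize the pattern by Lemma \ref{realize}, with $p$ even and polynomially bounded. We claim that the resulting coloring is $3$-embeddable if and only if $\Gamma$ has a proper $3$-edge-coloring.

Suppose that there is an embedding. There are $3\tau$ mixed edges, and by \eqref{ring} the rings use all of them. So all other inner edges are pure. By Lemma \ref{block}(i), the two loose edges of a block outside the rings go to the same new part; call this part the \textit{value} of the block.

Consider an edge color, and amalgamate each new part. Its inner edges become loops, so its three paths act as the edges of a connected even graph on three vertices. This graph must be a triangle. For $e=xy$, it follows that $g$, $z$ and $h$ have distinct values, and that $\pi(x,e)$ joins the values of $g$ and $h$. Likewise $\pi(y,e)$ joins the values of $g$ and $h$. Label $e$ with this pair of parts. At a vertex $x$, each of the three pairs joins two different parts, so $x_1,x_2,x_3$ have distinct values. The three edges at $x$ therefore have distinct labels, and the labels form a proper $3$-edge-coloring of $\Gamma$.

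Conversely, suppose that $\Gamma$ is properly edge-colored with the three pairs of new parts. Give $x_1,x_2,x_3$ values so that each $\pi(x,e)$ joins the two parts in the label of $e$. For each edge $e$, give $g$ and $h$ the two values in its label, and give $z$ and $z'$ the third value. For each of these blocks, apply Lemma \ref{block}(ii) with two vertices in the part that is its value.

For each ring, take a cyclic order of the new vertices in which each part is consecutive. Apply Lemma \ref{block}(ii) to its $N$ blocks, using the $N$ consecutive pairs of this order. The further color of the ring becomes a Hamiltonian cycle, and the ring uses one mixed edge between each two parts. Treat the colors outside the pattern as in (R2).

Now amalgamate each new part, and give each edge color $a-1$ loops at each of the three resulting vertices. We obtain a connected outline of the graph $H$ from the proof of Theorem \ref{embed}, with exactly $\tau$ edges between each two new vertices. By Remark \ref{crit}, the coloring is $3$-embeddable.
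\end{proof}

\begin{remark}\label{gap}\textup{
Theorems \ref{embed} and \ref{sharp} determine whether (E1) and (E2) suffice for all $p$, except in one range. This is the range in which $\mu$ is odd, $r\ge3$, either $a$ is even or $r$ is odd, and
\[
\max\{\mu,\ (\mu a-1)(r-4)\}<\la\le\mu a(r-1).
\]
We conjecture that they suffice there as well. By Remark \ref{crit}, what is missing is only the conclusion of (C1) for these parameters.
}\end{remark}

\end{document}
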